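\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathcal{D}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\head}[1]{\par\medskip\noindent\textsl{#1. -- }}
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par\medskip}
\newenvironment{pf}{\noindent\textsl{Proof. -- }}{\hfill$\Box$\par\medskip}

\title{A short proof of the slope filtration theorem\\
for $q$-difference modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule\bigskip
\centerline{\textbf{\emph{R\'esum\'e}}}
\emph{On donne une preuve courte du th\'eor\`eme de Sauloy sur la filtration
par les pentes, valable \`a la fois pour des coefficients formels,
convergents ou m\'eromorphes sur $\C$. Les crans de la filtration sont
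d\'efinis explicitement, et un seul vecteur propre suffit \`a \'etablir la
puret\'e des quotients. La preuve n'emploie ni le lemme du vecteur cyclique,
ni ramification, ni descente; sa partie analytique se r\'eduit \`a une
s\'erie g\'eom\'etrique.}

\bigskip\hrule\bigskip
\centerline{\textbf{\emph{Abstract}}}
\emph{We give a short proof of Sauloy's slope filtration theorem, valid at
once for formal, convergent and globally meromorphic coefficients. The terms
of the filtration are defined explicitly, and a single eigenvector is enough
to show that the quotients are pure. The proof uses no cyclic vector lemma,
no ramification and no descent; its analytic part is one geometric series.}

\bigskip\hrule
\tableofcontents
\bigskip\hrule\bigskip

\setcounter{equation}{-1}

\section*{Introduction}

Fix $q\in\C$ with $|q|>1$. A linear $q$-difference equation
\begin{equation}
f(q^nz)+a_{n-1}(z)f(q^{n-1}z)+\cdots+a_0(z)f(z)=0
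\end{equation}
has a Newton polygon, built from the orders of the $a_j$ at $0$. Starting
from results of Adams \cite{Adams} and of Birkhoff and Guenther \cite{BG},
which Marotte and Zhang had taken up again in \cite{MZ}, Sauloy \cite{S}
proved the following theorem. The polygon is an invariant of the associated
$q$-difference module, additive in exact sequences. A module $M$ with slopes
$\mu_1>\cdots>\mu_k$ contains exactly one tower of submodules
$0=M_0\subset\cdots\subset M_k=M$ in which $M_i/M_{i-1}$ has $\mu_i$ as its
only slope, and the rank of this quotient is the multiplicity of $\mu_i$.
Over formal series the tower splits canonically. In all cases, passing to
the graded module is an exact faithful tensor functor.

The proof in \cite{S} goes through the factorization of operators. A cyclic
vector turns the module into an operator. Ramification and gauge
transformations normalize a slope and an exponent. First order factors are
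removed one at a time, in an order dictated by resonances, and majorant
series show that they converge. The Jordan--H\"older theorem then makes the
polygon intrinsic, and Galois descent undoes the ramification. The accounts
in \cite[1.3]{vdPR} and \cite[\S3]{vdP} outline the same route through
factorization, \cite[2.2]{RSZ} relies on \cite{S}, and \cite{DV} adapts the
method to $|q|=1$.

We prove the whole theorem without these steps. Call \emph{slopes of a
vector} the slopes of its minimal polynomial, and let $M^{\geq\mu}$ be the
set of vectors whose slopes are all $\geq\mu$. A growth estimate shows that
this is a submodule. What has to be proved is that $M/M^{\geq\mu}$ has no
slope $\geq\mu$. If it had one, it would contain a vector with greatest
slope $d/r\geq\mu$, and we show that it would then contain an eigenvector of
$z^d\Phi^{-r}$, where $\Phi$ is the $q$-difference operator of the module.
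By the Gauss lemma, any lift of this eigenvector lies in $M^{\geq\mu}$, which
is absurd. Since any eigenvector will do, resonances play no part; since
$z^d\Phi^{-r}$ is defined over the base field, nothing has to be descended.

\subsection*{Organization of the paper}

Section 1 contains the Gauss lemma and the only analytic statement, Lemma
1.2.1. Section 2 studies the slopes of a vector and produces the eigenvector
(Proposition 2.3.1). Section 3 draws the conclusions. The filtration and its
formal splitting are Theorems 3.1.2 and 3.1.3, the Newton polygon is Theorem
3.2.2, and the graded functor is Theorem 3.3.1. They correspond to the
statements 3.1.6, 3.1.7, 2.2.6 and 3.3.3--3.3.4 of \cite{S}. No result of
the cited papers is used. The explicit first order factorizations and
solution algorithms of \cite{S} are not needed and are not reproved.

\subsection*{Sources}

The ingredients have precedents; our contribution is the short way of
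deducing the theorem from them. Lemma 1.1.2 is classical
(cf.\ \cite[1.1.9]{S}). Proposition 2.2.1 is \cite[3.1.10]{S}, where it is
proved by ramification, after the filtration has been constructed, and
serves to describe it. Here it comes first. Lemma 1.2.1 is a weak form of
Adams's lemma. Its proof separates a finite dimensional part from a
contraction, a familiar device for compact operators; compare the index
theorems of \cite{Bez}. Stable lattices and eigenvectors for a rescaled
power of $\Phi$ are standard in Dieudonn\'e--Manin theory
(see \cite{Katz}, \cite[4.2]{Ked1}, \cite[Ch.~14]{Ked2}). Van der Put and
Reversat \cite[1.4]{vdPR} use such eigenvectors to describe pure
$q$-difference modules, once the filtration is known. Finally, de Shalit and
Guti\'errez \cite[2.1]{dSG} already avoid the cyclic vector lemma by finding
an eigenvector in a cyclic submodule. They work over formal Puiseux series,
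and use a non-resonant exponent and the Jordan--H\"older theorem.

\subsection*{General conventions}

The field $K$ is $\C((z))$ (the \emph{formal case}), or else $\C(\{z\})$ or
the field $\mathcal{M}(\C)$ of meromorphic functions on $\C$ (the
\emph{convergent case}). We write $v$ for the order at $0$ and $\OO$ for its
valuation ring, a principal ideal domain with $\OO/z\OO=\C$. The automorphism
$\sigma_q:a(z)\mapsto a(qz)$ preserves $v$. Let
$\D=K\langle\sigma,\sigma^{-1}\rangle$, with $\sigma a=\sigma_q(a)\sigma$.
An operator is \emph{monic} of degree $n\geq0$ if it has the form
$\sigma^n+a_{n-1}\sigma^{n-1}+\cdots+a_0$ with non-zero constant term. Every
non-zero operator is a unit $a\sigma^k$ times a monic one. If $P$ is monic of
degree $n$, division by $P$ shows that $1,\sigma,\ldots,\sigma^{n-1}$ form a
$K$-basis of $M_P=\D/\D P$.

A \emph{module} is a left $\D$-module $M$ of finite dimension (or rank) over
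$K$. The action of $\sigma$ on it is written $\Phi$. For $x\in M$, the first
linear relation between $x,\Phi x,\Phi^2x,\ldots$ defines the \emph{minimal
polynomial} $P_x$, with $P_0=1$. Its constant term is non-zero, since
otherwise $\Phi^{-1}$ would shorten the relation. It is the unique monic
generator of the annihilator of $x$, and $\D x\simeq M_{P_x}$.

Given a basis of $M$, we let $v(x)$ be the least valuation of a coordinate of
$x$. A change of basis alters this function by a bounded amount on
$M\setminus\{0\}$. Estimates up to $O(1)$ are therefore independent of the
basis.

\section{Newton polygon of an operator, eigenvectors}

\subsection{The Newton polygon of a $q$-difference operator}

\head{1.1.1 Terminology}
Let $P=\sum a_j\sigma^j\neq0$ and $\mu\in\Q$. Give the term $a_j\sigma^j$ the
\emph{weight} $v(a_j)+j\mu$. Let $v_\mu(P)$ be the least weight, with
$v_\mu(0)=+\infty$, and call \emph{$\mu$-dominant} the indices at which it is
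attained. Put
$$
r_P(\mu)=(\text{greatest $\mu$-dominant index})
        -(\text{least $\mu$-dominant index}).
$$
This is the horizontal length of the side of slope $\mu$ in the Newton
polygon of $P$, the lower convex hull of the points $(-j,v(a_j))$. The
support $S(P)$ of $r_P$ is the set of \emph{slopes} of $P$. If $P$ is monic
of degree $n$, then $\sum_\mu r_P(\mu)=n$; if moreover $n\geq1$, the index
$n$ is dominant for the least slope. The slope of $\sigma-a$ is $v(a)$, which
is the sign convention of \cite[2.2.5, 2.2.7]{S}.

\begin{stmt}{1.1.2 Lemma (Gauss)}
For non-zero $Q,R\in\D$ one has $r_{QR}=r_Q+r_R$, hence
$S(QR)=S(Q)\cup S(R)$.
\end{stmt}

\begin{pf}
Fix $\mu$. Weights add in the product
$a\sigma^i\cdot b\sigma^j=a\sigma_q^i(b)\sigma^{i+j}$. So every such product
occurring in $QR$ has weight at least $v_\mu(Q)+v_\mu(R)$, with equality
exactly when $i$ and $j$ are both dominant. Among these pairs $(i,j)$, only
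one maximizes $i+j$ and only one minimizes it. The corresponding terms cannot
cancel, and they give the extreme dominant indices of $QR$.
\end{pf}

\head{1.1.3 Reversal}
Replacing $(q,\sigma,\Phi)$ by $(q^{-1},\sigma^{-1},\Phi^{-1})$ changes $j$
into $-j$, so it changes the sign of every slope. It does not affect
submodules or annihilators. The size of $|q|$ matters only where the next
lemma is applied.

\subsection{Formal and convergent eigenvectors}

\begin{stmt}{1.2.1 Lemma}
Let $p\in\C^*$, with $|p|\neq1$ in the formal case and $|p|>1$ in the
convergent case. Let $A$ be an $m\times m$ matrix over $\OO$, and define a
$\C$-linear map $T$ on $E=\OO^m$ by
$$
(Tu)(z)=A(z)\,u(z/p).
$$
Then every non-zero eigenvalue $c$ of $A(0)$ is an eigenvalue of $T$.
\end{stmt}

\begin{pf}
The subspaces $z^NE$ are stable under $T$. We first show that $c-T$ maps
$z^NE$ onto itself when $N$ is large.

In the formal case, $c-T$ acts on $z^iE/z^{i+1}E$ as $c-p^{-i}A(0)$. This
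matrix is invertible for all large $i$, because the numbers $cp^i$ are
distinct. So $(c-T)u=w$ can be solved degree by degree for $w\in z^NE$.

In the convergent case, take $N$ with $\|A(0)\|<|c|\,|p|^N$ in some operator
norm, and let $w\in z^NE$. On a small disc centred at $0$ we have
$\|A(z)\|\leq\theta|c|\,|p|^N$ and $\|w(z)\|\leq B|z|^N$, with constants
$\theta<1$ and $B$. The disc is stable under $z\mapsto z/p$, so by induction
$$
\|T^kw(z)\|\leq B\,(\theta|c|)^k\,|z|^N .
$$
Hence $u=\sum_{k\geq0}c^{-k-1}T^kw$ is holomorphic on the disc, is $O(z^N)$,
and satisfies $(c-T)u=w$. If $K=\mathcal{M}(\C)$, the identity
$cu(z)=w(z)+A(z)u(z/p)$ continues $u$ meromorphically from each disc to the
disc $|p|$ times larger, and so to $\C$.

Now fix such an $N\geq1$. The map $c-T$ is not surjective on $E/zE$, hence
not on $E/z^NE$. The latter space has finite dimension, so there is
$u_0\notin z^NE$ with $(c-T)u_0\in z^NE$. Choose $u_1\in z^NE$ with
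$(c-T)u_1=(c-T)u_0$. Then $u_0-u_1$ is an eigenvector.
\end{pf}

\section{Slopes of a $q$-difference module}

\subsection{Slopes of vectors}

For $x\in M$ put $S(x)=S(P_x)$. This finite set is empty only if $x=0$. Put
$S(M)=\bigcup_{x\in M}S(x)$, and call $M$ \emph{pure of slope $\mu$} if
$S(M)=\{\mu\}$. Theorem 3.2.2 will show that these notions agree with those
of \cite{S}.

\begin{stmt}{2.1.1 Lemma}
Let $M'$ be a submodule of $M$, let $\bar x$ be the class of $x\in M$ in
$M/M'$, and let $x'=P_{\bar x}\,x\in M'$. Then $P_x=P_{x'}P_{\bar x}$.
Consequently
$$
S(x)=S(x')\cup S(\bar x)\qquad\text{and}\qquad S(M)=S(M')\cup S(M/M').
$$
\end{stmt}

\begin{pf}
An operator that kills $x$ kills $\bar x$, so it has the form $QP_{\bar x}$.
Such a product kills $x$ if and only if $Q$ kills $x'$. This gives $P_x$,
and the rest follows from 1.1.2.
\end{pf}

\subsection{Growth of iterates}

\begin{stmt}{2.2.1 Proposition}
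Let $x\neq0$ have least slope $\mu$ and greatest slope $\nu$. Then, for
$k\geq0$,
$$
v(\Phi^kx)=\mu k+O(1),\qquad v(\Phi^{-k}x)=-\nu k+O(1).
$$
\end{stmt}

\begin{pf}
By reversal it is enough to prove the first formula. Let $P=P_x$, of degree
$n$, and let $R_k\in\sum_{0\leq j<n}K\sigma^j$ be the remainder of $\sigma^k$
modulo $\D P$. Its coefficients are the coordinates of $\Phi^kx$ on the free
family $x,\ldots,\Phi^{n-1}x$, so $v(\Phi^kx)=v_\mu(R_k)+O(1)$. We show that
$v_\mu(R_k)=\mu k$.

We have $R_0=1$ and $R_{k+1}=\sigma R_k-bP$, where $b\sigma^n$ is the term of
degree $n$ in $\sigma R_k$. Since $n$ is $\mu$-dominant for $P$,
$$
v_\mu(bP)=v_\mu(b\sigma^n)\geq v_\mu(\sigma R_k)=\mu+v_\mu(R_k).
$$
By induction, $v_\mu(R_k)\geq\mu k$. If this inequality were strict, then
$\sigma^k-R_k$ would be a non-zero operator with $k$ as its only
$\mu$-dominant index. But it is a left multiple of $P$, so it has the slope
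$\mu$ by 1.1.2.
\end{pf}

For an open or closed half-line $I$ with rational end point, put
$$
M_I=\{x\in M\;:\;S(x)\subset I\}.
$$
We write $M^{\geq\mu}$, $M^{>\mu}$, $M^{\leq\mu}$ for $M_I$ when $I$ is
$[\mu,\infty)$, $(\mu,\infty)$, $(-\infty,\mu]$ respectively.

\begin{stmt}{2.2.2 Corollary}
Each $M_I$ is a submodule. A module $M\neq0$ is pure of slope $\mu$ if and
only if $v(\Phi^kx)-\mu k$ is bounded below on $k\in\Z$ for each $x$ in a set
spanning $M$ over $K$.
\end{stmt}

\begin{pf}
By 2.2.1, $x$ lies in $M^{\geq\mu}$ (resp.\ $M^{\leq\mu}$) if and only if
$v(\Phi^kx)-\mu k$ is bounded below for $k\geq0$ (resp.\ $k\leq0$). These
conditions are preserved by $K$-linear combinations and by $\Phi^{\pm1}$.
This gives the criterion and the case of closed $I$. For open $I$, the set
$M_I$ is the increasing union of the $M_J$ over closed half-lines
$J\subset I$.
\end{pf}

\subsection{Vectors with a single slope}

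\begin{stmt}{2.3.1 Proposition}
Let $\nu$ be the greatest slope of a non-zero vector $x\in M$. Then $M$
contains a vector $y$ with $S(y)=\{\nu\}$. In the formal case the same holds
for the least slope of $x$.
\end{stmt}

\begin{pf}
Write $\nu=d/r$ with $d\in\Z$ and $r\geq1$, and put $T=z^d\Phi^{-r}$ and
$p=q^r$. Then $T(au)=a(z/p)\,Tu$ for $a\in K$ and $u\in M$, and $T^k$ is a
non-zero complex multiple of $z^{dk}\Phi^{-rk}$. By 2.2.1, the sequence
$v(T^kx)$, $k\geq0$, is bounded.

Because it is bounded below, $\Lambda=\sum_{k\geq0}\OO\,T^kx$ lies in a free
$\OO$-module of finite rank. So $\Lambda$ is itself free, of some rank $m$.
It is stable under $T$, and in a basis of $\Lambda$ the map $T$ has the form
$u\mapsto A(z)u(z/p)$ with $A$ over $\OO$.

Because the sequence is bounded above, $A(0)$ is not nilpotent. Otherwise we
would have $T^m\Lambda\subset z\Lambda$, hence $T^{mk}x\in z^k\Lambda$ for
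all $k$.

Lemma 1.2.1 now gives $c\in\C^*$ and $y\neq0$ with $Ty=cy$. Thus $y$ is
killed by $z^d\sigma^{-r}-c$, whose only slope is $\nu$. By 1.1.2,
$S(y)=\{\nu\}$. In the formal case Lemma 1.2.1 also allows $|p|<1$, so
reversal gives the last assertion.
\end{pf}

\section{The filtration and its graded module}

\subsection{Existence and uniqueness of the filtration}

\begin{stmt}{3.1.1 Proposition}
Let $I$ be $[\mu,\infty)$ or $(\mu,\infty)$, or, in the formal case, any
half-line. Then $M/M_I$ has no slope in $I$.
\end{stmt}

\begin{pf}
Suppose that some vector of $M/M_I$ has a slope in $I$. Then its greatest
slope lies in $I$ (its least slope, if $I$ is bounded above). By 2.3.1 there
is $y\in M$ whose class $\bar y$ is non-zero and satisfies
$S(\bar y)\subset I$. By 2.1.1, $S(y)\subset S(M_I)\cup S(\bar y)\subset I$.
So $y\in M_I$, which contradicts $\bar y\neq0$.
\end{pf}

Put $M^{(\mu)}=M^{\geq\mu}/M^{>\mu}$. As a quotient of $M^{\geq\mu}$, it has
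only slopes $\geq\mu$. As a submodule of $M/M^{>\mu}$, it has only slopes
$\leq\mu$. So \emph{$M^{(\mu)}$ is zero or pure of slope $\mu$}.

\begin{stmt}{3.1.2 Theorem}
Every module $M$ has exactly one tower of submodules
$$
0=M_0\subset M_1\subset\cdots\subset M_k=M
$$
whose quotients $M_i/M_{i-1}$ are pure of strictly decreasing slopes
$\mu_1>\cdots>\mu_k$. One has $S(M)=\{\mu_1,\ldots,\mu_k\}$ and
$M_i=M^{\geq\mu_i}$.
\end{stmt}

\begin{pf}
Consider the values $\mu$ of $\min S(x)$ for $x\neq0$. Distinct values give
distinct members $M^{\geq\mu}$ of a chain of subspaces, so there are finitely
many, say $\mu_1>\cdots>\mu_k$. Put $M_0=0$ and $M_i=M^{\geq\mu_i}$. Then
$M_k=M$ and $M_{i-1}=M^{>\mu_i}\neq M_i$, so $M_i/M_{i-1}=M^{(\mu_i)}$ is
pure of slope $\mu_i$. Lemma 2.1.1 gives $S(M)$.

Conversely, let $(N_i)$ be a tower with pure quotients of slopes
$\lambda_1>\lambda_2>\cdots$. For $x\in N_i\setminus N_{i-1}$, Lemma 2.1.1
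gives $\lambda_i\in S(x)\subset\{\lambda_1,\ldots,\lambda_i\}$, so
$\min S(x)=\lambda_i$. Hence $\lambda_i=\mu_i$ and $N_i=M^{\geq\mu_i}$.
\end{pf}

\begin{stmt}{3.1.3 Theorem}
In the formal case, $M$ is in exactly one way a direct sum of pure submodules
of distinct slopes. The summand of slope $\mu$ is
$M^{[\mu]}=M^{\geq\mu}\cap M^{\leq\mu}$, and it maps isomorphically onto
$M^{(\mu)}$.
\end{stmt}

\begin{pf}
The module $M^{>\mu}\cap M^{\leq\mu}$ has no slope. Neither has
$M/(M^{>\mu}+M^{\leq\mu})$, by 3.1.1 applied to both half-lines and 2.1.1.
So both are zero, and $M=M^{>\mu}\oplus M^{\leq\mu}$. Intersecting with
$M^{\geq\mu}$ gives $M^{\geq\mu}=M^{>\mu}\oplus M^{[\mu]}$. Going up the
tower, we get $M=\bigoplus M^{[\mu]}$. In any other such decomposition the
summand of slope $\mu$ lies in $M^{[\mu]}$, and counting dimensions gives
equality.
\end{pf}

\head{3.1.4 Example}
The convergent tower need not split (cf.\ \cite[3.1.5]{S}). Let
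$M=Ke\oplus Kf$, with $\Phi e=e$ and $z\Phi f=f+e$. The tower is
$0\subset Ke\subset M$, with slopes $0$ and $-1$. A line $K(f+he)$ is stable
if and only if $h(z)=1+zh(qz)$. The only formal solution is the divergent
series $\sum_{k\geq0}q^{k(k-1)/2}z^k$.

\subsection{Exactness, Newton polygon, tensor products}

\begin{stmt}{3.2.1 Proposition}
Let $f:M\to N$ be a morphism, and let $I$ be $[\mu,\infty)$ or
$(\mu,\infty)$. Then $f(M_I)=f(M)\cap N_I$. The functors $M\mapsto M_I$ and
$M\mapsto M^{(\mu)}$ are exact.
\end{stmt}

\begin{pf}
By 2.1.1, $S(f(x))\subset S(x)$, so $f(M_I)\subset N_I$. The module
$(f(M)\cap N_I)/f(M_I)$ is a subquotient both of $N_I$ and of $M/M_I$. Its
slopes lie in $I$ and, by 3.1.1, outside $I$. So it is zero. Applied to
injections and surjections, the formula shows that $M\mapsto M_I$ is exact.
The snake lemma then gives the exactness of $M^{\geq\mu}/M^{>\mu}$.
\end{pf}

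\begin{stmt}{3.2.2 Theorem}
There is exactly one way of attaching to each module $M$ a function
$r_M:\Q\to\mathbf{N}$ which is additive in short exact sequences and
satisfies $r_{M_P}=r_P$ for every monic $P$. It is given by
$$
r_M(\mu)=\dim_KM^{(\mu)},
$$
and its support is $S(M)$.
\end{stmt}

\begin{pf}
Uniqueness follows by induction on the rank, since a non-zero module contains
a non-zero submodule $\D x\simeq M_{P_x}$. The function defined by the
formula is additive by 3.2.1 and has support $S(M)$ by 3.1.2.

We prove $r_{M_P}=r_P$ by induction on the degree $n$ of $P$, the case $n=0$
being trivial. Let $x$ be the class of $1$ in $M=M_P$, so that $P_x=P$. If
$M$ is pure of slope $\mu$, both functions are supported at $\mu$ and take
the value $n$ there. Otherwise the tower provides a submodule
$0\neq M'\neq M$, and 2.1.1 gives $P=QR$ with $Q=P_{x'}$ and $R=P_{\bar x}$.
We have $M/M'\simeq M_R$, so $\deg Q=\dim M'$ and therefore
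$M'=\D x'\simeq M_Q$. Additivity, induction and 1.1.2 give
$r_M=r_Q+r_R=r_P$.
\end{pf}

The Newton function of \cite[2.2.6]{S} has these two properties, so it is
our $r_M$. Slopes and purity therefore have their usual meaning, and
\emph{the pure modules of slope $\mu_i$ in 3.1.2 and 3.1.3 have rank
$r_M(\mu_i)$}, the length of the corresponding side of the Newton polygon.

\begin{stmt}{3.2.3 Proposition}
For modules $M$ and $N$,
$$
(M\otimes N)^{\geq\mu}
 =\sum_{\lambda+\lambda'\geq\mu}M^{\geq\lambda}\otimes N^{\geq\lambda'},
\qquad
(M\otimes N)^{(\mu)}
 \simeq\bigoplus_{\lambda+\lambda'=\mu}M^{(\lambda)}\otimes N^{(\lambda')}.
$$
In particular $r_{M\otimes N}$ is the convolution of $r_M$ and $r_N$. The
dual module satisfies $r_{M^\vee}(\mu)=r_M(-\mu)$.
\end{stmt}

\begin{pf}
In a product basis, $v(\Phi^k(x\otimes y))=v(\Phi^kx)+v(\Phi^ky)$. By 2.2.2,
the tensor product of pure modules of slopes $\lambda$ and $\lambda'$ is
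therefore pure of slope $\lambda+\lambda'$. Let $G^{\geq\mu}$ be the sum in
the first formula, and let $G^{>\mu}$ be the same sum over
$\lambda+\lambda'>\mu$. The map $(x,y)\mapsto x\otimes y$ induces a morphism
$$
\bigoplus_{\lambda+\lambda'=\mu}M^{(\lambda)}\otimes N^{(\lambda')}
\longrightarrow G^{\geq\mu}/G^{>\mu}.
$$
It is bijective, as one sees in $K$-bases of $M$ and $N$ adapted to their
towers. So $G^{\geq\mu}/G^{>\mu}$ is zero or pure of slope $\mu$, and the
uniqueness in 3.1.2 gives both formulas.

For the dual, additivity reduces us to the case where $M$ is pure of slope
$\mu$. For $\ell\in M^\vee$ and $e$ in a basis of $M$, the coordinate
$(\Phi^k\ell)(e)=\sigma_q^k(\ell(\Phi^{-k}e))$ has valuation at least
$-\mu k-O(1)$ for $k\in\Z$. By 2.2.2, $M^\vee$ is pure of slope $-\mu$.
\end{pf}

\subsection{The graded module}

\begin{stmt}{3.3.1 Theorem}
The functor $M\mapsto\gr M=\bigoplus_\mu M^{(\mu)}$ is $\C$-linear, exact,
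faithful and compatible with tensor products. It is a retraction onto the
full subcategory of direct sums of pure modules. In the formal case it is
isomorphic to the identity.
\end{stmt}

\begin{pf}
Linearity is clear, and exactness is 3.2.1. Since $\gr$ is exact and
preserves ranks, the image of $\gr f$ has the same rank as the image of $f$.
So $\gr$ is faithful. The isomorphisms of 3.2.3 are induced by
$(x,y)\mapsto x\otimes y$. They are therefore natural and respect the
associativity, commutativity and unit constraints.

If $M=\bigoplus N_\lambda$ with each $N_\lambda$ zero or pure of slope
$\lambda$, then $M^{\geq\mu}=\bigoplus_{\lambda\geq\mu}N_\lambda$ by the
uniqueness in 3.1.2. This identifies $\gr M$ with $M$. The identification is
natural, because by 2.1.1 there is no non-zero morphism between pure modules
of different slopes. In the formal case every module has this form, by 3.1.3.
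\end{pf}

\begin{thebibliography}{99}

\bibitem{Adams} C. R. Adams,
\emph{On the linear ordinary $q$-difference equation},
Ann. of Math. (2) 30 (1928/29), 195--205.

\bibitem{Bez} J.-P. B\'ezivin,
\emph{Sur les \'equations fonctionnelles aux $q$-diff\'erences},
Aequationes Math. 43 (1992), 159--176.

\bibitem{BG} G. D. Birkhoff and P. E. Guenther,
\emph{Note on a canonical form for the linear $q$-difference system},
Proc. Nat. Acad. Sci. USA 27 (1941), 218--222.

\bibitem{dSG} E. de Shalit and J. Guti\'errez,
\emph{On the structure of certain $\Gamma$-difference modules},
arXiv:2012.12353.

\bibitem{DV} L. Di Vizio,
\emph{Local analytic classification of $q$-difference equations with $|q|=1$},
J. Noncommut. Geom. 3 (2009), 125--149.

\bibitem{Katz} N. M. Katz,
\emph{Slope filtration of $F$-crystals},
Ast\'erisque 63 (1979), 113--164.

\bibitem{Ked1} K. S. Kedlaya,
\emph{Slope filtrations revisited},
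Doc. Math. 10 (2005), 447--525.

\bibitem{Ked2} K. S. Kedlaya,
\emph{$p$-adic Differential Equations},
Cambridge Studies in Advanced Mathematics 125, Cambridge University Press,
2010.

\bibitem{MZ} F. Marotte and C. Zhang,
\emph{Multisommabilit\'e des s\'eries enti\`eres solutions formelles d'une
\'equation aux $q$-diff\'erences lin\'eaire analytique},
Ann. Inst. Fourier 50 (2000), 1859--1890.

\bibitem{vdP} M. van der Put,
\emph{Analytic $q$-difference equations}, arXiv:math/0612592.

\bibitem{vdPR} M. van der Put and M. Reversat,
\emph{Galois theory of $q$-difference equations},
Ann. Fac. Sci. Toulouse Math. (6) 16 (2007), 665--718.

\bibitem{RSZ} J.-P. Ramis, J. Sauloy and C. Zhang,
\emph{Local analytic classification of $q$-difference equations},
Ast\'erisque 355 (2013).

\bibitem{S} J. Sauloy,
\emph{La filtration canonique par les pentes d'un module aux
$q$-diff\'erences et le gradu\'e associ\'e},
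Ann. Inst. Fourier 54 (2004), 181--210.
Statement numbers refer to the preprint arXiv:math/0210430.

\end{thebibliography}

\end{document}
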